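\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\wR}{\tilde{\mathbf R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title{Real Puiseux Series and Complex Milnor Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14E18, 32S55, 55P35}

\begin{document}
\begin{abstract}
Fichou and Shiota attach to a real polynomial $f$ the set of real algebraic Puiseux arcs along which $f$ is equal to the parameter. We determine the weak homotopy type of this set, as an infinite dimensional space over the real numbers, when $f$ is weighted homogeneous and its Hessian has at least three eigenvalues of each sign. It is the product of the real Milnor fibre with rational Eilenberg--MacLane spaces, which come from the action of conjugation on the homotopy of the complex Milnor fibre. In particular this space of real arcs determines the homotopy type of the real Milnor fibre and, for an isolated singularity, the complex Milnor number.
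\end{abstract}
\maketitle

Let $\wR$ be the field of real algebraic Puiseux series in a variable $t$, and let $f$ be a polynomial function on $\R^N$ with $f(0)=0$. In \cite{FS}, G. Fichou and M. Shiota introduce the set
$$\mathcal F_f=\{\gamma\in\wR^N:~\gamma(0)=0,~f(\gamma)=t\}$$
as a real counterpart of the analytic Milnor fibre of J. Nicaise and J. Sebag \cite{NS}. They regard it in two ways. It is a tame set over the real closed field $\wR$. It is also an infinite dimensional space over $\R$, in which a family of series with a common denominator is continuous when its coefficients are. This second topology, which we call the weak topology, underlies their notion of weak continuity. Our purpose is to find the homotopy type of $\mathcal F_f$ for the weak topology.

\vskip 5mm

Most known relations between arcs and Milnor fibres involve additive invariants, or cohomology with compact supports. J. Denef and F. Loeser \cite{DL} proved that the Euler characteristics of spaces of truncated complex arcs are the Lefschetz numbers of the iterates of the monodromy, and the compactly supported cohomology of these spaces is studied in \cite{BFLN}. The real spaces give rise to the zeta functions of S. Koike and A. Parusi\'nski \cite{KP}. These invariants are computed by cutting the space of arcs into pieces, whereas the homotopy type depends on how the pieces are glued. In this direction, J. Koll\'ar and A. N\'emethi \cite{KN} compared the components of spaces of holomorphic arcs with loops in the link.

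Fichou and Shiota assert that the weakly continuous semialgebraic simplexes of $\mathcal F_f$ compute the homology of the real Milnor fibre (Theorem 3.6 in \cite{FS}; we refer to the arXiv version of 2014). This assertion fails for $f=uv$, see Example \ref{ex-uv}. We will see that $\mathcal F_f$ is in general larger than the real Milnor fibre, and that the difference has a meaning.

\vskip 5mm

Denote by $F$ the positive real Milnor fibre of $f$ at $0$, and by $F_\C$ the complex Milnor fibre. Complex conjugation acts on $F_\C$, with fixed set $F$. Assume that $f$ is weighted homogeneous and that its Hessian at $0$ has at least three positive and three negative eigenvalues. The singularity need not be isolated, and any weighted homogeneous polynomial satisfies the second assumption after addition of $u_1v_1+u_2v_2+u_3v_3$. Our main result (Theorem \ref{main}) is a weak homotopy equivalence
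$$\mathcal F_f\;\simeq\; F\times\prod_{i\ge2}K\big((\pi_{i+1}(F_\C)\otimes\Q)^-,\,i\big),$$
where the sign indicates the subspace on which conjugation acts by $-1$.

So $\mathcal F_f$ and $F$ have the same homology with finite coefficients, but in general not with rational coefficients. The abstract space $\mathcal F_f$, without any semialgebraic structure or ambient space, determines the homotopy type of $F$. It also determines the complex Milnor number when this is finite (Corollary \ref{cor}), although it consists of real series only.

\vskip 5mm

The reason is that a real arc extends to a small complex disc, whose boundary is a loop symmetric under conjugation. We prove that the arcs with denominator $m$ approximate a space of symmetric loops, in a range of degrees which grows linearly with $m$ (Theorem \ref{thm-loops}). Enlarging the denominator amounts to running several times around these loops, and this makes the complex contribution uniquely divisible.

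Theorem \ref{thm-loops} is in the line of G. Segal's theorem on rational functions \cite{Segal}, of its real version by J. Mostovoy \cite{Mostovoy}, and of the theorem of D. Quillen and S. Mitchell on real affine Grassmannians \cite{Mitchell} (see also \cite{CN}). The idea of treating a function as a configuration of labelled zeros, and of pushing these zeros out of a domain, is taken from \cite{McDuff,Segal}. The final answer is reminiscent of A. Suslin's comparison between the algebraic and the topological $K$-theory of $\R$ \cite{Suslin}.

In the first part we reduce the problem to truncated arcs and define the comparison map. The spaces of truncated arcs are singular, so that general position arguments are not enough. In part 2 we use a Vietoris theorem instead, in order to discard the arcs along which a given coordinate vanishes to high order. Part 3 compares the remaining arcs with loops, and we pass to the limit in the last part. We do not settle the case of germs which are not weighted homogeneous, see Remark \ref{rmk-end}.

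\vskip 5mm

A map is called {\it $\ell$-connected} if, at every base point, it induces a bijection on $\pi_i$ for $i<\ell$ and a surjection for $i=\ell$. There is no condition for $\ell<0$. Given maps $A\to B\to C$, we use two elementary facts without comment. If $A\to B$ and $A\to C$ are $\ell$-connected, so is $B\to C$. If $A\to C$ is $\ell$-connected and $B\to C$ is $(\ell+1)$-connected, then $A\to B$ is $\ell$-connected. We denote by $B^i$ the closed unit ball of $\R^i$, by $\Delta$ the closed unit disc of $\C$, and by $S$ the unit circle.

\section{The weak topology}

\subsection{Definition and first example}

For an integer $m\ge1$, let $\mathcal F_{f,m}$ be the set of elements of $\mathcal F_f$ which are power series in $t^{1/m}$, with the topology of convergence of each coefficient.

\begin{defi}
A subset of $\mathcal F_f$ is open for the {\it weak topology} if its intersection with $\mathcal F_{f,m}$ is open for every $m$.
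\end{defi}

We always give $\mathcal F_f$ this topology. The $\mathcal F_{f,m!}$ form an increasing sequence of closed metrisable subspaces, so any compact subset of $\mathcal F_f$ lies in one of them. Hence the homotopy and homology groups of $\mathcal F_f$ are the direct limits of those of the $\mathcal F_{f,m}$.

\begin{ex}\label{ex-uv}
Let $f=uv$ on $\R^2$. The real Milnor fibre has two components. On $\mathcal F_{f,m}$, the functions $\ord u$ and $\ord v$ are upper semicontinuous, take finitely many values, and have sum $1$. So they are locally constant. As $\ord u$ takes all rational values in $(0,1)$, the space $\mathcal F_f$ has infinitely many components.

Consider now a weakly continuous $\wR$-semialgebraic map $\sigma:[0,1]_{\wR}\to\mathcal F_f$, in the sense of \cite{FS}. For real $s$, the coordinates of $\sigma(s)$ are algebraic of bounded degree over a fixed field $\R((t^{1/q}))$, so they have a common denominator. Thus $\sigma$ restricts to a path from $\sigma(0)$ to $\sigma(1)$ in some $\mathcal F_{f,m}$. It follows that the group $\tilde H_0^w(\mathcal F_f)$ of \cite{FS} has infinite rank, contrary to the part of Theorem 3.6 in \cite{FS} which concerns weak simplexes. The example says nothing against the part which concerns the $t$-adic topology.
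\end{ex}

\subsection{Truncated arcs and symmetric loops}

Recall that $f$ is {\it weighted homogeneous} if there are positive rational numbers $\omega_1,\dots,\omega_N$ such that
$$f(\lambda\cdot y)=\lambda f(y),\qquad\text{where}\quad \lambda\cdot y=(\lambda^{\omega_1}y_1,\dots,\lambda^{\omega_N}y_N),$$
for $\lambda>0$. We use the same notation when $\lambda$ is a complex number with positive real part, or a power series with constant term $1$, taking principal powers. The Milnor fibres may then be identified, compatibly with conjugation, with
$$F=\{y\in\R^N: f(y)=1\},\qquad F_\C=\{y\in\C^N:f(y)=1\}$$
(cf. \S 9 in \cite{Milnor}). We denote by $\omega$ the least weight, and by $d$ a common denominator of the weights.

Assume moreover that the Hessian has at least three eigenvalues of each sign. Choose a maximal set of coordinates on which the Hessian is nondegenerate. By the Morse lemma with parameters, $f$ is Nash equivalent at $0$ to the sum of a nondegenerate quadratic form and a function of the other coordinates. This function is the restriction of $f$ to the manifold on which the derivatives in the chosen coordinates vanish, so it is a weighted homogeneous polynomial. A Nash change of coordinates induces a homeomorphism on $\mathcal F_f$, and does not affect the Milnor fibres. So from now on we suppose that
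$$f=g(x)+\langle u,v\rangle=g(x)+u_1v_1+\dots+u_rv_r,\qquad r\ge3,$$
where $g$ is weighted homogeneous on $\R^n$, $n\ge0$, and the $u_j$, $v_j$ have weight $1/2$. In particular $\omega\le1/2$.

For $m\ge1$, consider the real algebraic set of truncated arcs
$$X_m=\{\gamma\in(t\R[t])^N:~\deg\gamma\le m,~f(\gamma)\equiv t^m \bmod t^{m+1}\}.$$
Replacing $t$ by $t^m$, we identify $\mathcal F_{f,m}$ with the space of algebraic power series $\gamma$ such that $\gamma(0)=0$ and $f(\gamma)=t^m$. The inclusion $\mathcal F_{f,m}\subset\mathcal F_{f,km}$ becomes $\gamma(t)\mapsto\gamma(t^k)$. The same formula defines a map $X_m\to X_{km}$, and these maps commute with truncation.

\begin{lemma}\label{lem-trunc}
The truncation $\mathcal F_{f,m}\to X_m$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $Y$ be the space of algebraic power series $\gamma$ such that $\gamma(0)=0$ and $f(\gamma)=t^me$ with $e(0)=1$. It is the product of $X_m$ with a topological vector space. The maps $\gamma\mapsto(1+s(e-1))^{-1}\cdot\gamma$, for $s\in[0,1]$, form a deformation retraction of $Y$ onto $\mathcal F_{f,m}$. Note that they preserve algebraicity because the weights are rational.
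\end{proof}

For $m\in\Z$, let $P_m$ be the space of continuous maps $\alpha:S\to\C^N$ such that
$$\alpha(\bar\zeta)=\overline{\alpha(\zeta)},\qquad f(\alpha(\zeta))=\zeta^m,$$
with the uniform topology. For $k\ge1$, define $\psi_k:P_m\to P_{km}$ by $\psi_k(\alpha)(\zeta)=\alpha(\zeta^k)$.

Given $\gamma\in X_m$, write $f(\gamma)=t^me$ with $e=1+\sum_{j\ge1}e_jt^j$. Let $\rho$ be the largest number in $(0,1]$ such that $\sum|e_j|\rho^j\le1/2$. It depends continuously on $\gamma$. We define $\ev_m:X_m\to P_m$ by
$$\ev_m(\gamma)(\zeta)=\big(\rho^me(\rho\zeta)\big)^{-1}\cdot\gamma(\rho\zeta).\leqno(1)$$
When $\gamma(t)$ is replaced by $\gamma(t^k)$, the number $\rho$ is replaced by $\rho^{1/k}$. Therefore
$$\ev_{km}\big(\gamma(t^k)\big)=\psi_k\big(\ev_m(\gamma)\big).\leqno(2)$$

\section{Arcs of small order}

For $1\le k<m$, let $X_m^k$ be the open subset of $X_m$ on which $u_1\not\equiv0 \bmod t^{k+1}$. This part is devoted to the following result, in which the bound does not depend on $m$.

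\begin{prop}\label{prop-small}
The inclusion $X_m^k\subset X_m$ is $\kappa(k)$-connected, where $\kappa(k)=\lfloor k/2\rfloor-2$.
\end{prop}

Let $V$ be the space of $r$-tuples of real polynomials of degree at most $m$ without constant term, with the Euclidean structure given by the coefficients. We denote by $j^K$ the truncation at degree $K$. For $v\in V$, let $\ord v$ be the least order of its components, with the convention $\ord 0=m$. Set
$$L(v)=\{\mu\in V:~\langle\mu,v\rangle\equiv0\bmod t^{m+1}\},$$
where $\langle\mu,v\rangle$ is the polynomial $\sum\mu_jv_j$. If $(x,u,v)\in X_m$ and $\mu\in L(v)$, then $(x,u+\mu,v)\in X_m$. We want to lower the order of $u$ in this way. The difficulty is that $L(v)$ does not vary continuously with $v$. We begin with a uniform estimate.

\begin{lemma}\label{lem-unif}
Let $1\le K,K'\le m$ and assume that $c=(r-1)K'-K+1$ is positive. Let $C\subset V$ be a compact set on which $\ord v\le K$. There exists $\epsilon>0$ such that, for every $v\in C$, the space $L(v)$ contains a subspace of dimension $c$ on which $|j^{K'}\mu|\ge\epsilon|\mu|$.
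\end{lemma}

\begin{proof}
Otherwise there is a sequence $v^{(\nu)}\to v$ in $C$ such that the property fails for $v^{(\nu)}$ and $\epsilon=1/\nu$. We may assume that the spaces $L(v^{(\nu)})$ have the same dimension and converge to a subspace $L\subset L(v)$.

Set $K_0=\ord v$. The image of $\mu\mapsto\langle\mu,v\rangle$ in $\R[t]/(t^{m+1})$ is the ideal generated by $t^{K_0+1}$, so $L(v)$ has codimension $m-K_0$ in $V$. For the same reason the $L(v^{(\nu)})$, and hence $L$, have codimension at most $m-1$. So $L$ has codimension at most $K-1$ in $L(v)$.

On the other hand, one component of $v$ divides the others in $\R[t]/(t^{m+1})$. So the remaining $r-1$ components of an element of $L(v)$ can be prescribed arbitrarily, and $j^{K'}L(v)$ has dimension at least $(r-1)K'$. It follows that $j^{K'}$ is injective on a subspace of $L$ of dimension $c$. This subspace is a limit of subspaces of the $L(v^{(\nu)})$, on which $j^{K'}$ is uniformly bounded below for large $\nu$. This is a contradiction.
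\end{proof}

We will use the Vietoris theorem of S. Smale \cite{Smale}. Since semialgebraic sets are locally contractible, it takes the following form: {\it for $\ell\ge0$, a proper surjective continuous semialgebraic map between locally compact semialgebraic sets is $\ell$-connected if its fibres are $(\ell-1)$-connected.}

In the next two lemmas, $X$ denotes either $X_m$ or $X_m^k$. For $1\le K\le m$, consider the open subsets
$$E^u_K=\{\gamma\in X:\ord u\le K\},\qquad E^v_K=\{\gamma\in X:\ord v\le K\}.$$
Note that $E^u_m=E^v_m=X$.

\begin{lemma}\label{lem-push}
The inclusion $E^v_K\cap E^u_{K'}\subset E^v_K$ is $(2K'-K-2)$-connected. The same holds with $u$ and $v$ exchanged.
\end{lemma}

\begin{proof}
Set $\ell=2K'-K-2$. We may assume $\ell\ge0$ and $K'<m$. Let
$$\phi:(B^i,\partial B^i)\to(E^v_K,E^v_K\cap E^u_{K'})$$
be a continuous map, with $i\le\ell$. Its image lies in a compact semialgebraic set $C\subset E^v_K$. Let $\epsilon$ be given by Lemma \ref{lem-unif} for the projection of $C$ to $V$.

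For $\gamma=(x,u,v)\in C$, let $L'(\gamma)$ be the space of $\mu\in L(v)$ such that $j^{K'}\mu$ is orthogonal to $j^{K'}u$ and $j^k\mu_1$ is orthogonal to $j^ku_1$. The set
$$\hat C=\{(\gamma,\mu):~\gamma\in C,~\mu\in L'(\gamma),~|\mu|=1,~|j^{K'}\mu|\ge\epsilon\}$$
is compact and semialgebraic. Its fibre over $\gamma$ is the part of the unit sphere of $L'(\gamma)$ where the quadratic form $|j^{K'}\mu|^2-\epsilon^2|\mu|^2$ is non-negative. By shrinking the component in the negative eigenspaces, we retract this fibre by deformation onto the unit sphere of the sum of the non-negative eigenspaces. This sum has dimension at least
$$(r-1)K'-K+1-2\ge\ell+1$$
by Lemma \ref{lem-unif}. So the fibres are non-empty and $(\ell-1)$-connected.

By Smale's theorem, the projection $\hat C\to C$ and its restriction over $C\cap E^u_{K'}$ are $\ell$-connected. After a homotopy of maps of pairs, we may therefore assume that $\phi$ lifts to $\hat C$. Now consider
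$$(\gamma,\mu,s)\mapsto(x,u+s\mu,v),\qquad s\in[0,1].$$
This homotopy stays in $X_m$ and does not change $v$. By the orthogonality conditions, the norms of $j^{K'}(u+s\mu)$ and $j^k(u_1+s\mu_1)$ do not decrease with $s$, and the first one is positive for $s>0$. So the homotopy stays in $E^v_K$, preserves $E^u_{K'}$, and ends in $E^u_{K'}$. It deforms $\phi$, as a map of pairs, to a map with values in $E^v_K\cap E^u_{K'}$.

The proof is the same with $u$ and $v$ exchanged, $u_1$ being left unchanged in that case.
\end{proof}

\begin{lemma}\label{lem-vector}
The inclusions of $E^u_K$ and $E^v_K$ in $X$ are $(K-4)$-connected.
\end{lemma}

\begin{proof}
We use descending induction on $K$, the case $K=m$ being trivial. Assume the result for $K$, and set $A=E^v_K\cap E^u_{K-1}$. By Lemma \ref{lem-push}, the inclusion $A\subset E^v_K$ is $(K-4)$-connected, hence so is $A\subset X$. By the same lemma, $A\subset E^u_{K-1}$ is $(K-1)$-connected. So $E^u_{K-1}\subset X$ is $(K-4)$-connected, which is more than required. The case of $E^v_{K-1}$ is symmetric.
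\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-small}]
We may assume $k\ge4$. Set $K=\lfloor k/2\rfloor+2\le k$, and let $E$ be the subset of $X_m$ where $\ord u\le K$. By Lemma \ref{lem-vector}, the inclusions $E\subset X_m$ and $E\cap X^k_m\subset X_m^k$ are $\kappa(k)$-connected. As $k-K\ge\kappa(k)$, it remains to show that $E\cap X_m^k\subset E$ is $(k-K)$-connected.

Let $\phi:(B^i,\partial B^i)\to(E,E\cap X^k_m)$ be continuous, with $i\le k-K$. By triangulation \cite{BCR} and simplicial approximation, we may assume that $\phi$ is semialgebraic. The group $GL_r(\R[t]/(t^{m+1}))$ acts on $E$ by
$$M(x,u,v)=(x,\,Mu,\,{}^tM^{-1}v).$$
For a given point of $E$, the condition $(Mu)_1\equiv0\bmod t^{k+1}$ imposes at least $k+1-K>i$ independent linear equations on $M$. Hence the matrices which satisfy this condition at some point of $\phi(B^i)$ form a semialgebraic set of positive codimension. Choose $M$ outside this set and close to the identity. The segment from the identity to $M$ deforms $\phi$ into $E\cap X^k_m$, and it keeps $\phi(\partial B^i)$ in this open set.
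\end{proof}

\section{Comparison of arcs and loops}

The goal of this part is the following theorem.

\begin{thm}\label{thm-loops}
The map $\ev_m:X_m\to P_m$ is $\ell$-connected for every integer $\ell\le\omega m/2-3$.
\end{thm}

We postpone the proof to section \ref{sect-proof}. We first replace both spaces by spaces of holomorphic maps.

\subsection{Holomorphic families}

Let $\Omega\subset\C$ be a closed disc, a closed annulus or a circle, centred at $0$. Let $\mathcal O(\Omega)$ be the space of germs along $\Omega$ of holomorphic functions which commute with conjugation, with its inductive limit topology. A continuous map from a compact polyhedron $Y$ to $\mathcal O(\Omega)$ will be called a {\it family}. It is the same thing as a continuous function on $Y\times\Omega'$, for some neighbourhood $\Omega'$ of $\Omega$, which is holomorphic and commutes with conjugation in the second variable.

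As we only deal with homotopy groups, it is enough that our constructions turn families into families. By Cauchy's formula, this is the case for the splitting of Laurent series, for Weierstrass division, and for quotients which are holomorphic on a fixed neighbourhood of $\Omega$.

For $1\le k<m$, let $\mathcal D^k_m$ be the space of $\gamma\in\mathcal O(\Delta)^N$ such that $\gamma(0)=0$, $f(\gamma)=t^m$, and $u_1$ has at most $k$ zeros in $\Delta$, counted with multiplicity.

\begin{lemma}\label{lem-disc}
The truncation $\mathcal D_m^k\to X_m^k$ is a weak homotopy equivalence. Its composition with $\ev_m$ is homotopic to the restriction to $S$.
\end{lemma}

\begin{proof}
Consider a map $B^i\to X_m^k$, with a lifting to $\mathcal D^k_m$ over $\partial B^i$. Extending the terms of degree greater than $m$, we obtain a family $\gamma$ in $\mathcal O(\Delta)^N$ over $B^i$ with the given truncation and the given boundary values. Write $f(\gamma)=t^me$, so that $e=1$ over $\partial B^i$. The truncations of $(1+s(e-1))^{-1}\cdot\gamma$ give a homotopy in $X^k_m$ which is fixed on $\partial B^i$. So we may assume that $f(\gamma)=t^m$ everywhere, the family being now holomorphic only on a small disc over the interior of $B^i$.

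The dilations $\gamma(t)\mapsto\lambda^{-m}\cdot\gamma(\lambda t)$, for $0<\lambda\le1$, preserve $\mathcal D^k_m$ and $X_m^k$, and commute with truncation. As $\ord u_1\le k$, Rouch\'e's theorem and compactness show that they carry the whole family into $\mathcal D_m^k$ for small $\lambda$. This proves the first statement.

For the second one, formula (1) makes sense along the segment from $\gamma\in\mathcal D_m^k$ to its truncation, and it gives $\gamma_{|S}$ at $\gamma$.
\end{proof}

For $m\in\Z$ and $0<\sigma\le1$, let $\mathcal A_m^\sigma$ be the space of $\gamma\in\mathcal O(\{\sigma\le|t|\le1\})^N$ such that $f(\gamma)=t^m$ and $u_1$ is not identically zero. The winding number of $u_1$ along a circle centred at $0$, when defined, increases with the radius. For integers $a\le b$, let $\mathcal A^\sigma_m[a,b]$ be the open subset on which this number is at least $a$ for radii slightly less than $\sigma$, and at most $b$ for radii slightly greater than $1$. We omit $\sigma$ when $\sigma=1$. Thus $\mathcal A_m$ is a space of analytic loops, and it is the union of the $\mathcal A_m[a,b]$.

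\begin{lemma}\label{lem-circle}
The restriction $\mathcal A_m\to P_m$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Consider a map $\alpha:B^i\to P_m$ which is given over $\partial B^i$ by a family in $\mathcal A_m$. Extend this family to a family $\beta$ in $\mathcal O(S)^N$ over $B^i$, and add to $\beta$ a Fej\'er mean of high order of $\alpha-\beta$. We obtain a family $\gamma$, uniformly close to $\alpha$ on $S$ and equal to it over $\partial B^i$.

A compact subset of an infinite dimensional normed space has empty interior. So, adding to $u_1$ a fixed element of $\mathcal O(S)$ which is small on $S$, we can achieve that $u_1$ is identically zero at no point of $B^i$. Along the segment from $\alpha$ to the resulting family, the function $e=f/t^m$ stays close to $1$ on $S$. Acting by $e^{-1}$, we get a homotopy in $P_m$ from $\alpha$ to a family in $\mathcal A_m$, which stays in $\mathcal A_m$ over $\partial B^i$.
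\end{proof}

\subsection{From the disc to the circle}

Write $f=u_1v_1+h(z)$, where $z$ stands for the $N-2$ other variables. On a solution of $f=t^m$, the function $v_1$ is determined by $u_1$ and $z$, and $z$ is constrained only at the zeros of $u_1$. Next lemma says that the zeros close to the origin carry no topology.

For $a\ge1$ and $\rho>0$, let $Z_a(\rho)$ be the space of pairs $(q,z)$, where $q$ is a real monic polynomial of degree $a$ with all its roots in $|t|<\rho$, and $z$ is a tuple of real polynomials of degree at most $a$, such that
$$q(0)=0,\qquad z(0)=0,\qquad h(z)\equiv t^m\bmod tq.$$

\begin{lemma}\label{lem-sink}
If $a<\omega m$, the space $Z_a(\rho)$ is contractible.
\end{lemma}

\begin{proof}
It contains $(t^a,0)$ because $m\ge a+1$. For $0<\lambda\le1$, it is preserved by
$$(q,z)\mapsto\big(\lambda^aq(t/\lambda),~\lambda^m\cdot z(t/\lambda)\big).$$
The coefficient of $t^j$ in a component of weight $\omega_i$ is multiplied by $\lambda^{m\omega_i-j}$, and this exponent is positive. So these maps extend continuously to $\lambda=0$, by the constant map with value $(t^a,0)$.
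\end{proof}

\begin{prop}\label{prop-key}
If $1\le k<\omega m$, the restriction $\mathcal D_m^k\to\mathcal A_m[1,k]$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Any family in $\mathcal A_m[1,k]$ comes from $\mathcal A^\sigma_m[1,k]$ for $\sigma$ close to $1$. So it suffices to treat the restriction $\mathcal D^k_m\to\mathcal A^\sigma_m[1,k]$ for each $\sigma<1$.

We use the following criterion (Corollary 1.4 in \cite{May}): {\it a map is a weak homotopy equivalence if it is one over each member of an open covering of the target which is closed under finite intersections.} For a finite non-empty set $R\subset(\sigma,1)$, let $U_R\subset\mathcal A^\sigma_m[1,k]$ be the open set on which $u_1$ has no zero with modulus in $R$. These sets form such a covering. Let $U'_R\subset\mathcal D^k_m$ be the inverse image of $U_R$.

Fix $R$, with least element $\rho_0$ and greatest element $\rho$. For $j\ge0$, let $T_j$ be the space of pairs $(q,z)$ of the following kind. The polynomial $q$ is real and monic of degree $j$, and the moduli of its roots lie in $(\rho_0,\rho)\setminus R$. The tuple $z$ consists of real polynomials of degree less than $j$, and $h(z)\equiv t^m\bmod q$.

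To an element of $U_R$ we associate the winding number $a$ of $u_1$ along $|t|=\rho_0$, the sign of $u_1(\rho_0)$, the monic polynomial $q$ formed with the zeros of $u_1$ in $\rho_0<|t|<\rho$, and the remainder of $z$ modulo $q$. To an element of $U'_R$ we associate in addition the monic polynomial $q_0$ formed with the zeros of $u_1$ in $|t|<\rho_0$, and the remainder of $z$ modulo $tq_0$. We obtain a commutative diagram
$$\begin{array}{ccl}
U'_R&\longrightarrow&\coprod Z_a(\rho_0)\times T_j\times\{\pm1\}\\[1mm]
\downarrow&&\qquad\downarrow\\[1mm]
U_R&\longrightarrow&\coprod T_j\times\{\pm1\},
\end{array}\leqno(3)$$
where both unions are over the pairs $(a,j)$ with $a\ge1$, $j\ge0$ and $a+j\le k$. The right hand map is a homotopy equivalence by Lemma \ref{lem-sink}. We are going to prove that the horizontal maps are weak homotopy equivalences.

\vskip 3mm

We treat them together. Let $\Omega$ be the disc $\Delta$ or the annulus $\sigma\le|t|\le1$, and set $p=tu_1$. The equation $f=t^m$, together with $v_1(0)=0$ in the case of the disc, means that $p$ divides $t^m-h(z)$.

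We first push out the zeros of $p$ in $\rho<|t|\le1$. Let $b$ be the winding number of $p$ along $|t|=\rho$. Splitting the Laurent series of $\log(p/t^b)$ on this circle gives a factorisation $p=p_+p_-$. Here $p_+\in\mathcal O(\Delta)$ has no zero in $|t|\le\rho$ and $p_+(0)=1$, whereas $p_-$ is holomorphic on $\Omega\cup\{|t|\ge\rho\}$ and has no zero in $|t|\ge\rho$. For $\rho\le\lambda\le1$, set
$$p^\lambda(t)=p_+(\lambda t)\,p_-(t),\qquad y^\lambda(t)=\lambda^{-m}\cdot z(\lambda t).$$
The function $p^\lambda$ has the same zeros as $p$ in $\Omega\cap\{|t|\le\rho\}$, and no zero in $\rho\le|t|\le\rho/\lambda$. On $\rho/\lambda\le|t|\le1/\lambda$, it divides
$$t^m-h(y^\lambda)=\lambda^{-m}\big((\lambda t)^m-h(z(\lambda t))\big).$$
We glue $y^\lambda$ and $z$ by the formula
$$z^\lambda=p^\lambda\,\big([y^\lambda/p^\lambda]_++[z/p^\lambda]_-\big).$$
The first bracket is the part with non-negative exponents of the Laurent series on $|t|=\rho/\lambda$. The second one is the part with negative exponents of the Laurent series on $|t|=\rho$. Each of them is continued meromorphically across its circle, by subtracting the complementary part from the function.

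Then $z^\lambda$ is holomorphic near $\Omega\cup\{\rho\le|t|\le1/\lambda\}$. Modulo $p^\lambda$, it is congruent to $z$ on $\Omega\cap\{|t|\le\rho\}$, and to $y^\lambda$ on $\rho/\lambda\le|t|\le1/\lambda$. Hence $p^\lambda$ divides $t^m-h(z^\lambda)$, and $z^\lambda(0)=0$ in the case of the disc. Moreover $(p^1,z^1)=(p,z)$, and the number of zeros in $\Omega$ does not increase when $\lambda$ decreases. So we have defined a homotopy in $U_R$, or in $U_R'$, and at $\lambda=\rho$ there is no zero left in $\rho\le|t|\le1$.

In the case of the annulus, we then push out the zeros in $\sigma\le|t|<\rho_0$ in the same way, with the roles of $0$ and $\infty$ exchanged and $1\le\lambda\le\rho_0/\sigma$. This does not decrease the winding number at the inner boundary, and creates no zero in $|t|\ge\rho_0$.

These homotopies preserve the subspace $W$ of elements without zeros in the collars just considered, and they end in $W$. So we may replace $U_R$, or $U_R'$, by $W$.

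\vskip 3mm

In the case of the annulus, an element of $W$ is uniquely given by
$$u_1=q\,w,\qquad z=z_0+q\,z_1,$$
where $(q,z_0)\in T_j$, the function $w$ is a unit of $\mathcal O(\Omega)$ with winding number $a$, and $z_1\in\mathcal O(\Omega)^{N-2}$ is arbitrary. Such units are uniquely written $\pm t^a\exp(\theta)$ with $\theta\in\mathcal O(\Omega)$. So, on $W$, the lower map of (3) is the projection of a product with a vector space.

In the case of the disc, we write similarly $u_1=\pm q_0q\exp(\theta)$ and $z=z_0+tq_0q\,z_1$, with $\deg z_0\le a+j$. Since $tq_0$ and $q$ are coprime, $z_0$ is freely and continuously determined by its remainders modulo $tq_0$ and modulo $q$. So, on $W$, the upper map of (3) is also the projection of a product with a vector space.
\end{proof}

\subsection{Proof of the comparison theorem}\label{sect-proof}

It remains to remove the restriction on the winding numbers. We do this by transporting Proposition \ref{prop-small} to the circle, where more symmetries are available.

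\begin{lemma}\label{lem-wind}
For all $m\in\Z$ and $k\ge1$, the inclusion $\mathcal A_m[1,k]\subset\mathcal A_m$ is $\kappa(k)$-connected.
\end{lemma}

\begin{proof}
Assume first that $k+2<\omega m$. Since $\kappa(k+2)=\kappa(k)+1$, Proposition \ref{prop-small} shows that $X_m^k\subset X_m^{k+2}$ is $\kappa(k)$-connected. By Lemma \ref{lem-disc} and Proposition \ref{prop-key}, so is
$$\mathcal A_m[1,k]\subset\mathcal A_m[1,k+2].\leqno(4)$$

Now multiply $v_1$ by $t^d$, and each component of $z$ of weight $\omega_i$ by $t^{d\omega_i}$. This gives a homeomorphism $\mathcal A_m\to\mathcal A_{m+d}$ which preserves $u_1$. So (4) is $\kappa(k)$-connected for every $m\in\Z$.

The map $(u_1,v_1)\mapsto(tu_1,v_1/t)$ carries $\mathcal A_m[a,b]$ onto $\mathcal A_m[a+1,b+1]$, and the substitution $t\mapsto1/t$ carries it onto $\mathcal A_{-m}[-b,-a]$. Hence the inclusions of $\mathcal A_m[a,b]$ in $\mathcal A_m[a,b+2]$ and in $\mathcal A_m[a-2,b]$ are both $\kappa(b-a+1)$-connected. Starting from $[1,k]$ and enlarging the interval alternately on each side, we exhaust $\mathcal A_m$ by open sets, through $\kappa(k)$-connected inclusions.
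\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loops}]
We may assume $\omega m\ge6$. Let $k$ be the greatest integer less than $\omega m$, so that $\kappa(k)\ge\omega m/2-3$. The composition
$$\mathcal D^k_m\to\mathcal A_m[1,k]\to\mathcal A_m\to P_m$$
is $\kappa(k)$-connected by Proposition \ref{prop-key} and Lemmas \ref{lem-wind} and \ref{lem-circle}. By Lemma \ref{lem-disc}, so is the restriction of $\ev_m$ to $X_m^k$. We conclude by Proposition \ref{prop-small}.
\end{proof}

\section{The homotopy type of the set of Puiseux series}

Choose a base point $y_0\in F$, and let $c$ denote the conjugation of $F_\C$. For $i\ge2$, set
$$\Pi_i=\{\beta\in\pi_{i+1}(F_\C)\otimes\Q:~c_*\beta=-\beta\}.$$

\begin{thm}\label{main}
Let $f$ be a real weighted homogeneous polynomial whose Hessian at $0$ has at least three positive and three negative eigenvalues. Then $\mathcal F_f$, with the weak topology, is weakly homotopy equivalent to
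$$F\times\prod_{i\ge2}K(\Pi_i,i).$$
In particular $\pi_i(\mathcal F_f)\cong\pi_i(F)\oplus\Pi_i$ for $i\ge2$, and $H_*(\mathcal F_f;\Z/p)\cong H_*(F;\Z/p)$ for every prime $p$.
\end{thm}

\subsection{Passing to the limit}

We need two elementary properties of the Milnor fibres.

\begin{lemma}\label{lem-fibres}
The space $F$ is simply connected, $F_\C$ is $2$-connected, and the inclusion $F\subset F_\C$ is null-homotopic.
\end{lemma}

\begin{proof}
The part of $F$ where $u\ne0$ is a bundle of affine spaces over $\R^n\times(\R^r\setminus\{0\})$, hence is simply connected. Its complement is a submanifold of codimension $r\ge3$, possibly empty. So $F$ is simply connected. The same argument applies to $F_\C$, with $\C^r\setminus\{0\}$ and real codimension $2r$.

By a linear change of coordinates, write $f=f_0(x,\xi)-|\eta|^2$ with $f_0=g(x)+|\xi|^2$ and $\xi,\eta\in\R^r$. Shrinking $\eta$ keeps $f$ positive, so after normalisation by the weights it deforms $F$ into $\{f_0=1,~\eta=0\}$. The latter set lies in
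$$\{(x,\xi,\eta)\in F_\C:~x,\xi\text{ real},~\eta=(s\sqrt{-1},0,\dots,0),~s\ge0\}.$$
This set is homeomorphic to $\{f_0\le1\}\subset\R^{n+r}$, which the weighted scaling contracts to the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $m_j=d\,(2j)!$ for $j\ge1$, and write $m_{j+1}=2k_jm_j$. Every integer divides $m_j$ for large $j$. By Lemma \ref{lem-trunc}, formula (2) and Theorem \ref{thm-loops}, we have a weak homotopy equivalence from $\mathcal F_f$ to the direct limit $P_\infty$ of the $P_{m_j}$ under the closed embeddings $\psi_{2k_j}$.

Since $d$ divides $m_j$, we may divide each component of weight $\omega_i$ of a loop by $\zeta^{m_j\omega_i}$. This identifies $P_{m_j}$ with the space $P=P_0$ of symmetric loops in $F_\C$, compatibly with the maps $\psi_k$.

A symmetric loop is determined by its restriction to the upper half circle, which is an arbitrary path in $F_\C$ with both ends in $F$. So the evaluation $P\to F$ at $\zeta=1$ is the pull-back, by the inclusion $F\subset F_\C$, of the fibration of paths ending in $F$. By Lemma \ref{lem-fibres}, it is fibre homotopically trivial. Its fibre $\Phi$ is the space of paths from $y_0$ to $F$. This fibre is simply connected, since $\pi_i(\Phi)=\pi_{i+1}(F_\C,F)$.

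The maps $\psi_k$ commute with the evaluation at $1$. Let $\Phi_\infty\subset P_\infty$ be the limit of the fibres. Direct limits are exact, so $P_\infty$ is simply connected, the sequences
$$0\to\pi_i(\Phi_\infty)\to\pi_i(P_\infty)\to\pi_i(F)\to0\leqno(5)$$
are exact, and $H_*(\Phi_\infty;\Q)\to H_*(P_\infty;\Q)$ is injective.

\vskip 3mm

Let us compute $\pi_i(\Phi_\infty)$. Denote by $\Lambda$ the space of loops in $F_\C$ based at $y_0$. Let $J:\Lambda\to\Phi$ be the inclusion of the closed paths. Let $D:\Phi\to\Lambda$ send a path $\alpha$ to the whole symmetric loop, that is, to $\alpha$ followed by the reverse of $c\circ\alpha$. On the upper half circle, $\psi_{2k}(\alpha)$ runs $k$ times through $D(\alpha)$. On $\pi_i(\Phi)$ and on $G=\pi_i(\Lambda)=\pi_{i+1}(F_\C)$ respectively, we therefore have
$$(\psi_{2k})_*=k\,J_*D_*,\qquad D_*J_*=1-c_*.$$
Hence $\pi_i(\Phi_\infty)$ is the limit of copies of $G$ under the maps $k_j(1-c_*)$. These maps take their values in the subgroup $(1-c_*)G$, on which they are the multiplications by $2k_j$. It follows that
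$$\pi_i(\Phi_\infty)\cong\big((1-c_*)G\big)\otimes\Q=\Pi_i.$$

The rational Hurewicz map of the loop space $\Lambda$ is injective, by the Cartan--Serre theorem (cf. the appendix of \cite{MM}). As each $\psi_{2k}:\Phi\to\Phi$ factors through $\Lambda$, the rational Hurewicz map of $\Phi_\infty$ is a limit of injective maps. So $\Pi_i$ injects into $H_i(\Phi_\infty;\Q)$, and hence into $H_i(P_\infty;\Q)$.

Choose a linear retraction $H_i(P_\infty;\Q)\to\Pi_i$. It defines a class in $H^i(P_\infty;\Pi_i)$. This class gives a map from a CW approximation of $P_\infty$ to $K(\Pi_i,i)$, which induces an isomorphism on the subgroup $\pi_i(\Phi_\infty)$. By (5), these maps and the projection to $F$ form a weak homotopy equivalence onto the announced product.

The statement on homology follows, because a simply connected space whose homotopy groups are $\Q$-vector spaces is acyclic modulo $p$.
\end{proof}

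\subsection{What the real Puiseux series determine}

\begin{cor}\label{cor}
Let $f$ and $f'$ satisfy the assumptions of Theorem \ref{main}, and suppose that $\mathcal F_f$ and $\mathcal F_{f'}$ are weakly homotopy equivalent, for instance homeomorphic.
\begin{enumerate}
\item The real Milnor fibres of $f$ and $f'$ are homotopy equivalent.
\item If $f$ and $f'$ have isolated complex critical points, their Milnor numbers are equal.
\end{enumerate}
\end{cor}

\begin{proof}
Let $F'$ be the real Milnor fibre of $f'$. The two products given by Theorem \ref{main} are weakly homotopy equivalent. Composing with the inclusion of $F$ and the projection to $F'$, we get a map $F\to F'$ which is an isomorphism in homology modulo every prime. Both spaces are simply connected and have the homotopy type of finite complexes. So this map is a homotopy equivalence.

For the second statement, let $\mu$ be the Milnor number of $f$. Then $F_\C$ is homotopy equivalent to a wedge of $\mu$ spheres of dimension $N-1$ (cf. \cite{Milnor}). Let $\mu^-$ be the multiplicity of the eigenvalue $-1$ of $c_*$ on $H_{N-1}(F_\C;\Q)$. The Lefschetz number of the involution $c$ is the Euler characteristic of its fixed set, so that
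$$\mu=2\mu^-+(-1)^{N-1}\big(\chi(F)-1\big).\leqno(6)$$

The groups $\pi_i(F)$ are finitely generated, so $\Pi_i$ is the largest divisible subgroup of $\pi_i(\mathcal F_f)$. If $\mu^->0$, then $N-2$ is the least $i$ for which $\Pi_i\ne0$, and $\mu^-=\dim\Pi_{N-2}$. If $\mu^-=0$, then $c$ is homotopic to the identity, all the $\Pi_i$ vanish, and $\mu=|\chi(F)-1|$. In both cases, (6) and the first statement show that $\mathcal F_f$ determines $\mu$.
\end{proof}

\begin{ex}
Let $f_k=x^{2k+1}+u_1v_1+u_2v_2+u_3v_3$ on $\R^7$. Any two of these functions are related by a semialgebraic homeomorphism of $\R^7$, and the real Milnor fibres are contractible. However $\mu^-=k$ by (6), so that $\mathcal F_{f_k}$ is $4$-connected and
$$H_5(\mathcal F_{f_k};\Z)\cong\Q^k.$$
The spaces $\mathcal F_{f_k}$ are therefore pairwise non-homeomorphic.
\end{ex}

\begin{ex}
Let $f$ be a nondegenerate quadratic form of signature $(p,q)$, with $p,q\ge3$. Then $F\simeq S^{p-1}$ and $F_\C\simeq S^{p+q-1}$, and $c$ has degree $(-1)^q$. If $q$ is even, $\mathcal F_f$ has the weak homotopy type of $S^{p-1}$. If $q$ is odd, it has that of $S^{p-1}\times K(\Q,p+q-2)$.
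\end{ex}

\begin{rmk}\label{rmk-end}\mbox{}
\begin{enumerate}
\item Some assumption on the Hessian is necessary. For $f=x^2+y^2+z^4$, the fibre $F$ is a $2$-sphere. Any element of $\mathcal F_f$ is then of the form $t\cdot\gamma_0(t)$, where $\gamma_0$ is a bounded Puiseux arc in $F$. The homotopy $t\cdot\gamma_0(st)$, for $0\le s\le1$, retracts $\mathcal F_f$ onto $F$, although $\mu^-=1$. We do not know whether Theorem \ref{main} extends to all weighted homogeneous polynomials with indefinite Hessian and simply connected Milnor fibres.
\item Weighted homogeneity is essential to our proof of Lemma \ref{lem-sink}. There it provides a holomorphic flow carrying the nearby fibres of $f$ to the origin. Our argument gives no result for germs without such a flow.
\end{enumerate}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real algebraic geometry, Springer, 1998

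\bibitem{BFLN} N. Budur, J. Fern\'andez de Bobadilla, Q. T. L\^e, H. D. Nguyen, \textit{Cohomology of contact loci}, J. Differential Geom. 120 (2022), 389-409

\bibitem{CN} T.-H. Chen, D. Nadler, \textit{Real groups, symmetric varieties and Langlands duality}, arXiv:2403.13995

\bibitem{DL} J. Denef, F. Loeser, \textit{Lefschetz numbers of iterates of the monodromy and truncated arcs}, Topology 41 (2002), 1031-1040

\bibitem{FS} G. Fichou, M. Shiota, \textit{Real Milnor fibres and Puiseux series}, arXiv:1404.3509; Ann. Sci. \'Ec. Norm. Sup\'er. (4) 50 (2017), 1205-1240

\bibitem{KP} S. Koike, A. Parusi\'nski, \textit{Motivic-type invariants of blow-analytic equivalence}, Ann. Inst. Fourier 53 (2003), 2061-2104

\bibitem{KN} J. Koll\'ar, A. N\'emethi, \textit{Holomorphic arcs on singularities}, Invent. Math. 200 (2015), 97-147

\bibitem{May} J. P. May, \textit{Weak equivalences and quasifibrations}, Groups of self-equivalences and related topics, Lect. Notes in Math. 1425, Springer, 1990, 91-101

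\bibitem{McDuff} D. McDuff, \textit{Configuration spaces of positive and negative particles}, Topology 14 (1975), 91-107

\bibitem{Milnor} J. Milnor, Singular points of complex hypersurfaces, Ann. of Math. Studies 61, Princeton University Press, 1968

\bibitem{MM} J. Milnor, J. C. Moore, \textit{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211-264

\bibitem{Mitchell} S. A. Mitchell, \textit{Quillen's theorem on buildings and the loops on a symmetric space}, Enseign. Math. 34 (1988), 123-166

\bibitem{Mostovoy} J. Mostovoy, \textit{Spaces of rational loops on a real projective space}, Trans. Amer. Math. Soc. 353 (2001), 1959-1970

\bibitem{NS} J. Nicaise, J. Sebag, \textit{Motivic Serre invariants, ramification, and the analytic Milnor fiber}, Invent. Math. 168 (2007), 133-173

\bibitem{Segal} G. Segal, \textit{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39-72

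\bibitem{Smale} S. Smale, \textit{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604-610

\bibitem{Suslin} A. Suslin, \textit{On the $K$-theory of local fields}, J. Pure Appl. Algebra 34 (1984), 301-318

\end{thebibliography}
\end{document}
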